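# Asymptotic performance of weighted low-rank approximation for high-dimensional heteroscedastic data

Claude

*Autonomous unpublished manuscript*

**Abstract.** When each entry of a data matrix has its own noise variance, the maximum likelihood form of Principal Component Analysis (PCA) is a weighted low-rank approximation. This estimator is nonconvex, NP-hard in the worst case, and in general not given by a singular value decomposition, so spiked random matrix theory does not describe it. This paper determines its high-dimensional performance for any fixed rank and arbitrary bounded weights, noise variances and signals. We show that the optimal value and the errors of all near-minimizers are governed by a deterministic variational problem. Three statistical consequences follow. Under pure noise, the likelihood ratio statistic has a limit that does not depend on the variances. Recovery by maximum likelihood can begin with a jump. For groupwise variances and Gaussian factors, one explicit ridge penalty makes the global minimizer asymptotically Bayes optimal. We also show that near-minimizers can be computed in quasi-polynomial time.

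## 1. Introduction

PCA fits a low-rank matrix to data by least squares. When the entries differ in quality, it is natural to give each its own weight. For data $Y\in\mathbb R^{d\times n}$ and weights $w_{ij}\ge0$, weighted low-rank approximation (WLRA) minimizes
$$\sum_{i,j}w_{ij}\{Y_{ij}-(UV^\top)_{ij}\}^2$$
over $U\in\mathbb R^{d\times r}$ and $V\in\mathbb R^{n\times r}$, possibly with a ridge penalty. Equal weights give PCA, inverse variance weights give the Gaussian maximum likelihood estimate, and zero weights represent missing entries. This paper determines how well WLRA recovers a signal when $d$ and $n$ are large and the signal is comparable to the noise in operator norm.

### 1.1. Entrywise heteroscedastic data

Noise levels that vary across both samples and features are common in chemometrics [31], astronomy [29] and collaborative filtering [28], and WLRA has long been used for such data [11]. If the weights are a product of row and column factors, WLRA is PCA of a rescaled matrix. Otherwise it can have spurious local minima [28], and it is NP-hard even for $r=1$ [12].

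### 1.2. Contributions of this paper

Our main result, Theorem 1, replaces the random WLRA problem by a deterministic one. It requires no separability, block structure or smoothness of the weights and variances, and no incoherence of the signal or the minimizer. The weights and the rank may be misspecified, and the noise need not be Gaussian.

We then solve the deterministic problem in several cases. Theorem 2 gives closed forms for maximum likelihood. Theorem 3 shows how to regularize WLRA so that, for groupwise variances and Gaussian factors, no estimator improves on it. Theorem 4 shows that the estimators being analyzed can be approximated algorithmically.

### 1.3. Relationship to previous works

Hong, Balzano and Fessler [16] found the asymptotic performance of PCA when the variance depends only on the sample. Hong, Yang, Fessler and Balzano [17] found the optimal sample weights and raised the same question for other forms of heteroscedasticity. Spectral methods have also been analyzed for separable noise [21, 32], after row and column scaling [19, 20], and for block profiles [2, 24]. These analyses concern eigenvectors of a matrix formed directly from the data.

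For block profiles, the Bayes risk and message passing are studied in [3, 14, 25]. Behne and Reeves [3] also examine maximum likelihood, but only numerically. Guarantees for weighted or incomplete least squares, such as [9, 23], hold up to constants and need strong signals. Grant, Jagannath and Ko [13] give exact asymptotics for pseudo-likelihood estimators in symmetric rank-one models with homogeneous entries. We know of no earlier exact analysis of WLRA with general weights.

The closest technical precedent is due to Huang and Sellke [18, Appendix B]. They use [1] to compute the ground state of a quadratic spherical spin glass with finitely many species, which corresponds to our noise term for $r=1$ and finitely many groups; see also [8]. The new difficulties here are matrix-valued variables, unstructured weights, and minimizers that may concentrate on a few coordinates. Our random matrix input is Lehner's formula [22] together with the concentration results of [1, 2, 7]. We also use Maurey's sampling argument [26] and, for Theorem 3, an area argument in the style of [10].

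### 1.4. Organization of the paper

Section 2 gives the model and the results. Section 3 illustrates the impact of the weights. Sections 4–7 contain the proofs, and Section 8 discusses what remains open.

## 2. Main results

We write $\|\cdot\|$ and $\|\cdot\|_1$ for the operator and trace norms, and $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean or Frobenius norm and inner product. For $d\times n$ matrices, $\langle A,B\rangle_w=\sum w_{ij}A_{ij}B_{ij}$ and $|A|_w^2=\langle A,A\rangle_w$. The entrywise product is $\circ$.

### 2.1. Model for heteroscedastic data

We observe
$$Y_{ij}=X_{ij}+\sigma_{ij}\xi_{ij}/\sqrt n,$$
where $X$ is deterministic and the $\xi_{ij}$ are independent with mean zero and variance one. Let $N=d+n$, and stack $U$ above $V$ to form $x\in\mathbb R^{N\times r}$, with rows $x_i\in\mathbb R^r$. The estimator minimizes
$$|Y-UV^\top|_w^2+\sum_{i=1}^N\lambda_i|x_i|^2\qquad\text{over the ball }|x|^2\le R. \tag{1}$$
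Put $s_{ij}=w_{ij}^2\sigma_{ij}^2$, with $s_{ij}=0$ for missing entries. We assume that, for a constant $K$,
$$n/K\le d\le Kn,\qquad |X|\le K,\qquad w_{ij},s_{ij},\lambda_i\in[0,K],\qquad \mathbb E\,e^{|\xi_{ij}|/K}\le2. \tag{2}$$

From now on the columns are labeled $d+1,\dots,N$. Arrays such as $w,s,X,Y$ are extended symmetrically to $N\times N$ arrays with zero diagonal blocks, so $\sum_{i,j}$ counts each entry twice. Minimizing (1) is then the same as maximizing the gain
$$\Phi(x)=\sum_{i,j}w_{ij}Y_{ij}\langle x_i,x_j\rangle-\frac12\sum_{i,j}w_{ij}\langle x_i,x_j\rangle^2-\sum_i\lambda_i|x_i|^2 .$$

**Remark 1.** The ball ensures that a minimizer exists when entries are missing. If $w_{ij}\ge1/K$ and $\lambda=0$, an unconstrained minimizer $L=UV^\top$ satisfies $|L|\le2K\sqrt r\,\|w\circ Y\|$. This is bounded with high probability by Lemma 1 below, so a large fixed $R$ does not change the estimate.

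### 2.2. Deterministic description of asymptotic performance

A *state* $\zeta$ consists of vectors $m_i\in\mathbb R^r$ and $r\times r$ matrices $P_i\succeq0$, for $i\le N$, such that
$$\sum_i\operatorname{tr}Q_i\le R,\qquad \max_i\operatorname{tr}P_i\le n^{-1/10},\qquad\text{where }Q_i=m_im_i^\top+P_i .$$
One can think of $m_i$ and $P_i$ as the mean and covariance of $x_i$. The means are free to concentrate on a few coordinates.

For $A,B\succeq0$ let $F(A,B)=\|A^{1/2}B^{1/2}\|_1$. Define
$$\Gamma_i=\sum_js_{ij}Q_j,\qquad \mathcal N(\zeta)=\frac2{\sqrt n}\sum_iF(P_i,\Gamma_i),$$
$$J(\zeta)=\sum_{i,j}w_{ij}X_{ij}\langle m_i,m_j\rangle+\mathcal N(\zeta)-\frac12\sum_{i,j}w_{ij}\operatorname{tr}(Q_iQ_j)-\sum_i\lambda_i\operatorname{tr}Q_i. \tag{3}$$

To measure performance, fix loss weights $\ell_{ij}\in[0,K]$, a set $\mathcal F\subset\mathbb R^N$ of at most $K$ vectors of norm at most $K$, and a set $\mathcal B\subset[-K,K]^N$ of at most $Kn$ vectors. We say that $x$ and $\zeta$ are *$\varepsilon$-matched* if the two quantities in each row below differ by at most $\varepsilon$.

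| Statistic of $x$ | Statistic of $\zeta$ |
|---|---|
| $\langle X,UV^\top\rangle_\ell$ | $\frac12\sum_{i,j}\ell_{ij}X_{ij}\langle m_i,m_j\rangle$ |
| $\langle UV^\top,UV^\top\rangle_\ell$ | $\frac12\sum_{i,j}\ell_{ij}\operatorname{tr}(Q_iQ_j)$ |
| $\sum_if_ix_i$, for each $f\in\mathcal F$ | $\sum_if_im_i$ |
| $\sum_ib_ix_ix_i^\top$, for each $b\in\mathcal B$ | $\sum_ib_iQ_i$ |

The first two rows determine the error $|X-UV^\top|_\ell^2$. The last two include the overlaps and Gram matrices that describe subspace recovery.

**Theorem 1 (Performance of WLRA).** *Fix $r,K,R$ and $\varepsilon>0$. For $n\ge n_0(r,K,R,\varepsilon)$, the following hold for every model satisfying (2) and every choice of $\ell,\mathcal F,\mathcal B$.*

*(a) With probability at least $1-n^{-2}$, every $x$ in the ball is $\varepsilon$-matched with a state $\zeta$ such that $\Phi(x)\le J(\zeta)+\varepsilon$.*

*(b) For each state $\zeta$, with probability at least $1-n^{-2}$, some $x$ in the ball is $\varepsilon$-matched with $\zeta$ and has $\Phi(x)\ge J(\zeta)-\varepsilon$.*

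*Consequently, with probability at least $1-2n^{-2}$, we have $|\max\Phi-\max J|\le\varepsilon$, and every $x$ with $\Phi(x)\ge\max\Phi-\eta$ is $\varepsilon$-matched with a state satisfying $J(\zeta)\ge\max J-\eta-2\varepsilon$.*

We will use the following standard properties of $F$ [6]:
$$2F(A,B)=\inf_{Z\succ0}\{\operatorname{tr}(AZ^{-1})+\operatorname{tr}(BZ)\}, \tag{4}$$
$$|F(A,B)-F(A,B')|^2\le\operatorname{tr}A\cdot\|B-B'\|_1. \tag{5}$$
The bound (5) follows from the Cauchy–Schwarz and Powers–Størmer inequalities. By (4), $F$ is monotone and concave. Also $2F(A,B)\le\operatorname{tr}A+\operatorname{tr}B$, with equality only if $A=B$.

### 2.3. Groupwise noise as a special case

Suppose that the rows and the columns are each divided into a fixed number of groups, with sizes satisfying $n_g/n\to\alpha_g>0$. Suppose that $w,s,\lambda$ take fixed values $w_{gh},s_{gh},\lambda_g$ on the groups. Let $X_{ij}=\langle a_i,a_j\rangle$ for $i\le d<j$, where $a_i\in\mathbb R^k$ and $\sum_{i\in g}a_ia_i^\top\to\Theta_g$.

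For $\mu_g\in\mathbb R^{k\times r}$ and $P_g\succeq0$, put $M_g=\Theta_g^{1/2}\mu_g$ and $Q_g=\mu_g^\top\mu_g+P_g$. On the set $\sum_g\operatorname{tr}Q_g\le R$, define
$$J_\infty=\sum_{g,h}w_{gh}\Big\{\langle M_g,M_h\rangle-\tfrac12\operatorname{tr}(Q_gQ_h)\Big\}+\sum_g\Big\{2\sqrt{\alpha_g}\,F\Big(P_g,\sum_hs_{gh}Q_h\Big)-\lambda_g\operatorname{tr}Q_g\Big\}. \tag{6}$$
We call a sequence of estimators $\hat x$ *near-optimal* if $\Phi(\hat x)=\max\Phi-o(1)$ almost surely.

**Corollary 1 (Groupwise performance).** *Almost surely, $\max\Phi\to\max J_\infty$. For near-optimal $\hat x$, every limit point of $(\sum_{i\in g}a_i\hat x_i^\top,\sum_{i\in g}\hat x_i\hat x_i^\top)_g$ equals $(M_g,Q_g)_g$ for some maximizer of $J_\infty$.*

*Proof.* First use the finite-$n$ values of $\alpha_g$ and $\Theta_g$ in (6). Write the matrix with rows $a_i$, $i\in g$, as $O_g\Theta_g^{1/2}$, where $O_g^\top O_g=I$.

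Given a state, let $m^{(g)}$ have rows $m_i$, $i\in g$, and set $\mu_g=O_g^\top m^{(g)}$ and $Q_g=\sum_{i\in g}Q_i$. Then $P_g\succeq\sum_{i\in g}P_i$. Concavity gives $\sum_{i\in g}F(P_i,\Gamma)\le\sqrt{n_g}\,F(P_g,\Gamma)$, so $J\le J_\infty$.

Conversely, $m^{(g)}=O_g\mu_g$ and $P_i=P_g/n_g$ define a state with $J=J_\infty$. The claims now follow from Theorem 1, the Borel–Cantelli lemma, and continuity of (6) on a compact set. ∎

### 2.4. Maximum likelihood weights

Let $w_{ij}=\sigma_{ij}^{-2}\in[1/K,K]$, $\lambda=0$ and $d/n\to\gamma$. Let $\hat L$ minimize $|Y-L|_w^2$ over all matrices of rank at most $r$, and put $\Lambda_n=|Y|_w^2-|Y-\hat L|_w^2$. For Gaussian noise, $n\Lambda_n$ is the likelihood ratio statistic for testing $X=0$.

**Theorem 2 (Maximum likelihood).**

*(a) If $X=0$, then $\Lambda_n\to r(1+\sqrt\gamma)^2$ almost surely, whatever the variances.*

*(b) Let $r=1$ and let $X$ have rank one, with $|X|_w^2=E>0$. Suppose that the $d\times n$ array $w_{ij}X_{ij}^2$ has equal row sums and equal column sums. Then, almost surely,*
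$$\Lambda_n\to\psi(E)=\begin{cases}(E+1)(E+\gamma)/E,&E>\sqrt\gamma,\\(1+\sqrt\gamma)^2,&E\le\sqrt\gamma,\end{cases}\qquad \frac{\langle\hat L,X\rangle_w^2}{|\hat L|_w^2|X|_w^2}\to\frac{(E^2-\gamma)_+^2}{E^2(E+1)(E+\gamma)}.$$

Part (a) is a high-dimensional analogue of Wilks' phenomenon. The limits in (b) are those of PCA with homoscedastic noise. Thus average inverse variance, which overestimates the performance of unweighted PCA [16], is the exact measure of quality for maximum likelihood when the information is balanced in this way.

### 2.5. Optimal regularization

Consider the groupwise model with Gaussian noise and $w=\sigma^{-2}$. Blocks may be missing, provided that the graph $\{w_{gh}>0\}$ is connected. Let the $a_i$ be iid $N(0,I_k/n)$ and independent of the noise. Take $r=k$ and $R\ge k\sum_g\alpha_g$. Let $q$ be the largest solution, with entries in $[0,1)$, of
$$\frac{q_g}{1-q_g}=\sum_hw_{gh}\alpha_hq_h. \tag{7}$$

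**Theorem 3 (Bayes optimality).** *Choose the penalty*
$$\lambda_g=1+\sum_hw_{gh}\alpha_h(1-q_h). \tag{8}$$
*For any near-optimal $\hat x$, the squared error of $\hat U\hat V^\top$ on the block formed by row group $g$ and column group $h$ converges almost surely to $k\alpha_g\alpha_h(1-q_gq_h)$. Moreover,*
$$\mathbb E\,|\hat U\hat V^\top-\mathbb E(X\mid Y)|_w^2\to0 .$$

The maximum a posteriori estimate would use $\lambda_g=1$. The extra term in (8) is a reaction term of the kind introduced by Thouless, Anderson and Palmer [30]. For $k=1$ the limiting error agrees with the Bayes risk found in [3]. The new assertion is that the global minimizer of (1) attains it.

### 2.6. Computation

**Theorem 4 (Computing a near-minimizer).** *Fix $r,K,R$ and $\varepsilon>0$. There is a randomized algorithm that takes $w,\lambda$ as in (2) and any $Y$ with $\|w\circ Y\|\le K$, and with probability at least $1-n^{-2}$ returns $x$ in the ball with $\Phi(x)\ge\max\Phi-\varepsilon$. It runs in time $n^{O(\log n)}$, and in polynomial time for groupwise weights.*

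Additive guarantees such as [4] are on the scale $|Y|^2$, which here is of order $n$ and so exceeds the whole gain. Theorem 4 reaches the scale at which Theorem 1 applies.

## 3. Impact of the weights

In this section $r=k=1$, $\lambda=0$, and $R$ is large.

### 3.1. Equal weights

The model of [16] has $w\equiv1$, one row group with $\alpha_0=1/c$ and $\Theta_0=\theta^2$, and column groups with $\alpha_l=\Theta_l=p_l$ and variances $\sigma_l^2$. Rescale $U$ and $V$ so that $Q_0=1$. Applying (4) to the row group and maximizing over the column variables turns (6) into
$$\max_{0\le\mu_0^2\le1}\ \inf_{\beta>\max_l\sigma_l^2}\ \frac\beta c\Big\{1+c\sum_l\frac{p_l\sigma_l^2}{\beta-\sigma_l^2}-\mu_0^2B(\beta)\Big\},\qquad B(\beta)=1-c\theta^2\sum_l\frac{p_l}{\beta-\sigma_l^2}.$$
An interior saddle point has $B(\beta)=0$ and $\mu_0^2=A(\beta)/\{\beta B'(\beta)\}$, where $A(\beta)=1-c\sum_lp_l\sigma_l^4/(\beta-\sigma_l^2)^2$. This is the recovery formula of [16]. It leaves zero continuously as $\theta$ grows.

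### 3.2. Nonseparable weights

Maximum likelihood can behave differently. Let $d=n$, and split the rows evenly into groups 1, 2 and the columns evenly into groups 3, 4. Take $w=\sigma^{-2}$ with $w_{13}=w_{24}=1$ and $w_{14}=w_{23}=1/40$. Let $X$ have rank one and norm $\theta$, and be supported on block $(1,4)$.

**Proposition 1.** *There are $\theta_c\in(0,20)$ and $\delta>0$ such that the correlation $\langle\hat L,X\rangle_w/(|\hat L|_w|X|_w)$ tends to zero for $0<\theta<\theta_c$ and has lower limit at least $\delta$ for $\theta_c<\theta\le20$, almost surely.*

*Proof.* Put $y_g=Q_g\sum_hw_{gh}Q_h$ and $\mu_g=c_g\sqrt{Q_g}$. Then
$$J_\infty=\frac\theta{20}\mu_1\mu_4+\sum_g\Big\{\sqrt{2y_g(1-c_g^2)}-\frac{y_g}2\Big\},$$
and the correlation corresponds to $\mu_1\mu_4/(20\sum_gy_g)^{1/2}$.

The sum over $g$ has maximum 4, attained only when every $y_g=2$ and $c_g=0$. These equations force $Q_1Q_4=80/41$. In general,
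$$J_\infty\le4+\frac\theta{20}\sqrt{Q_1Q_4}\,|c_1c_4|-\sqrt{y_1/2}\,c_1^2-\sqrt{y_4/2}\,c_4^2 .$$
So for $\theta\le20$ we have $J_\infty\le4$ whenever the sum over $g$ is close enough to 4. Hence there is $\delta'>0$ such that $J_\infty>4$ implies $\theta\mu_1\mu_4\ge\delta'$.

At $\theta=20$, the point $Q_1=Q_4=6$, $Q_2=Q_3=1/3$, $c=(1,0,0,1)$ has $J_\infty>5$. Therefore $\theta_c=\sup\{\theta:\max J_\infty=4\}$ lies in $(0,20)$, and above it maximizers have $\mu_1\mu_4\ge\delta'/20$. Below it they have $\mu_1\mu_4=0$, since otherwise a slightly larger $\theta$ would give a value above 4. Corollary 1 completes the proof. ∎

## 4. Proof of Theorem 1

The only random part of $\Phi$ is
$$H(x)=\sum_{i,j}G_{ij}\langle x_i,x_j\rangle,\qquad G_{ij}=w_{ij}\sigma_{ij}\xi_{ij}/\sqrt n .$$
Sections 4.1 and 4.2 bound $H$ by a family of deterministic quadratic functions. Section 4.3 chooses among them by a minimax argument. Section 4.4 shows that the resulting bound is attained, and Section 4.5 restores the other terms of $\Phi$.

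Constants $C$ depend only on $r,K,R$, and all $o(1)$ terms are uniform over models. We call $x$ and $\zeta$ *$\delta$-close* if they agree within $\delta$ in the last two rows of the table. Until Section 4.5, $\mathcal F$ may have any fixed size and $\mathcal B$ any size $O(n)$.

### 4.1. State the random matrix input

Replace $\xi_{ij}$ by the standardized version of $\xi_{ij}1\{|\xi_{ij}|\le\log^2n\}$. Outside an event of probability $n^{-3}$, this changes $G$ by $o(1)$ in operator norm. We may therefore assume $|G_{ij}|\le C\log^2n/\sqrt n$.

Let $\mathbf G=(G\otimes I_r)\oplus0$ act on pairs $(x,t)\in\mathbb R^{Nr}\times\mathbb R$, and put $\mathbf S(M)=\mathbb E(\mathbf GM\mathbf G)$. This map is self-adjoint and preserves positivity. The last row and column of $\mathbf S(M)$ vanish, and its $r\times r$ blocks are
$$\mathbf S(M)_{ii}=\frac1n\sum_js_{ij}M_{jj},\qquad \mathbf S(M)_{ij}=\frac{s_{ij}}nM_{ji}\quad(i\ne j). \tag{9}$$
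Since $\mathbb E\langle u,\mathbf Gy\rangle^2\le2K|u|^2|y|^2/n$, we also have $\|\mathbf S(yy^\top)\|\le2K|y|^2/n$.

**Lemma 1.** *There is a sequence $\varepsilon_n\to0$ such that, for large $n$ and each deterministic symmetric $A$, with probability at least $1-\exp(-n^{1/6})$,*
$$\Big|\lambda_{\max}(A+\mathbf G)-\inf_{M\succ0}\lambda_{\max}\{A+M^{-1}+\mathbf S(M)\}\Big|\le\varepsilon_n .$$

*Proof.* Consider any $D\times D$ sum $\mathbf G$ of independent centered symmetric matrices of norm at most $\rho$. Let $\sigma^2=\|\mathbb E\mathbf G^2\|$, and let $v^2$ be the operator norm of the covariance matrix of its entries. Lehner's formula [22], [2, Corollary 2.3] and [7, Theorem 2.6] together show that the left side is at most a universal constant times
$$(v\sigma)^{1/2}(\log D)^{3/4}+vu^{1/2}+\rho^{1/3}\sigma^{2/3}u^{2/3}+\rho u,$$
with probability at least $1-(D+1)e^{-u}$. By convexity, the infimum may be taken over real $M$. Here $\sigma\le C$, $v\le C/\sqrt n$ and $\rho\le C\log^2n/\sqrt n$. Take $u=n^{1/5}$. ∎

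### 4.2. Bound the noise by quadratic functions

For a block diagonal matrix $D=(D_i)$ with symmetric $r\times r$ blocks, write $D[x]=\sum_ix_i^\top D_ix_i$ and $(SD)_i=n^{-1}\sum_js_{ij}D_j$. For a center $c\in\mathbb R^{N\times r}$ and block diagonal $Z\succ0$, define
$$\Psi_{c,Z}(x)=Z^{-1}[x-c]+(SZ)[x].$$

**Lemma 2.** *For each deterministic $(c,Z)$, with probability at least $1-\exp(-n^{1/6})$,*
$$H(x)\le\Psi_{tc,Z}(x)+o(1)(|x|^2+t^2)\qquad\text{for all }(x,t).$$
*The $o(1)$ term does not depend on $(c,Z)$.*

*Proof.* Let $\mathbf K$ be the matrix of the form $(x,t)\mapsto Z^{-1}[x-tc]$. Put
$$A=-\mathbf K-(SZ\oplus0),\qquad M=(\mathbf K+n^{-1/2}I)^{-1}. \tag{10}$$
By block inversion, the leading $Nr\times Nr$ block of $M$ is $(Z^{-1}+n^{-1/2}I)^{-1}+yy^\top$ for some $y$ with $|y|^2\le\|M\|\le\sqrt n$. Hence $\mathbf S(M)\preceq(SZ\oplus0)+2Kn^{-1/2}I$. It follows that $A+M^{-1}+\mathbf S(M)\preceq(1+2K)n^{-1/2}I$, and Lemma 1 applies. ∎

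### 4.3. Associate a state with every point

**Lemma 3.** *Fix $\delta>0$. For large $n$, with probability at least $1-n^{-3}$, every $x$ in the ball is $\delta$-close to a state $\zeta$ with $H(x)\le\mathcal N(\zeta)+\delta$.*

*Proof.* We first recall Maurey's argument. A vector $y\in\mathbb R^N$ with $\sum_i|y_i|\le R$ is the mean of a random element of $\{0,\pm Re_1,\dots,\pm Re_N\}$. By Hoeffding's inequality, some average $y'$ of $O(\delta^{-2}\log n)$ such elements satisfies $|\langle b,y-y'\rangle|\le\delta/(2r)$ for all $b\in\mathcal B$. There are $\exp\{O(\log^2n)\}$ possible averages.

Label each $x$ in the ball by three items:

1. such an approximation to each of the $r^2$ vectors $(x_{ia}x_{ia'})_{i\le N}$;
2. a point of a fixed $\delta/2$-net approximating $\sum_if_ix_i$, for each $f\in\mathcal F$;
3. the array obtained by rounding each entry of $x$ toward zero to a multiple of $(rn^{1/10})^{-1/2}$.

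The third item corresponds to an integer array with $\ell_1$ norm at most $Rrn^{1/10}$. So there are $\exp\{O(n^{1/10}\log n)\}$ labels. Call the closure of the set of points with a given label a *cell*.

For a probability measure $\pi$ on a cell, let $m_i$ and $P_i$ be the mean and covariance of $x_i$. By item 3 these form a state $\zeta_\pi$. By items 1 and 2, this state is $\delta$-close to every point of the cell. Furthermore,
$$\int\Psi_{c,Z}\,d\pi=Z^{-1}[m-c]+\sum_i\Big\{\operatorname{tr}(P_iZ_i^{-1})+\frac1n\operatorname{tr}(\Gamma_iZ_i)\Big\}.$$
By (4), the infimum of this expression over $(c,Z)$ is $\mathcal N(\zeta_\pi)$.

The integral is jointly convex in $(c,Z)$. It is affine and continuous in $\pi$, which ranges over a compact convex set. Sion's minimax theorem gives
$$\inf_{c,Z}\ \max_{x\in\text{cell}}\Psi_{c,Z}(x)=\max_\pi\mathcal N(\zeta_\pi).$$
For each cell, choose a deterministic $(c,Z)$ within $\delta/2$ of the infimum. Apply Lemma 2 with $t=1$ and take a union bound over the cells. ∎

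### 4.4. Realize every state

**Lemma 4.** *Fix $\delta\in(0,1)$. For large $n$ and each state $\zeta$, with probability at least $1-n^{-3}$, some $x$ in the ball is $C\delta$-close to $\zeta$ and has $H(x)\ge\mathcal N(\zeta)-C\sqrt\delta$.*

*Proof.* We construct $(c,Z)$ for which Lemma 2 is nearly an equality at some point. We then identify that point by perturbing $(c,Z)$. Constants $C_\delta$ may also depend on $\delta$.

**Step 1: choose $Z$.** Let $\mathcal I=\{i:\operatorname{tr}P_i>1/(\delta n)\}$, so that $|\mathcal I|\le R\delta n$. Put
$$\bar Q_i=Q_i+\frac\delta nI,\qquad \bar P_i=P_i1\{i\notin\mathcal I\}+\frac\delta nI,\qquad \bar\Gamma_i=\sum_js_{ij}\bar Q_j,\qquad \Omega_i=\bar\Gamma_i+\delta I .$$
Let $Z_i\succ0$ solve $Z_i\Omega_iZ_i=n\bar P_i$. The eigenvalues of $\Omega_i$ and $n\bar P_i$ lie in $[\delta,C/\delta]$, so $\|Z\|,\|Z^{-1}\|\le C_\delta$. Set
$$T_i=\frac1nZ_i\bar\Gamma_iZ_i,\qquad h=\frac1n\sum_i\operatorname{tr}(Z_i\bar\Gamma_i).$$

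The map $\mathcal TD=S(ZDZ)$ preserves positivity, and
$$(\mathcal T\Omega)_i=\sum_js_{ij}\bar P_j\preceq\bar\Gamma_i\preceq(1-\delta/C)\Omega_i .$$
So for symmetric block diagonal $B$, the series $D=\sum_{j\ge0}\mathcal T^jB$ converges. It solves $D-\mathcal TD=B$, and $\|D\|\le C_\delta\|B\|$. By symmetry of $s$,
$$\sum_i\operatorname{tr}\{D_i(\bar Q_i-T_i)\}=\sum_i\operatorname{tr}(B_i\bar Q_i). \tag{11}$$
We use the following $O(n)$ *test matrices* $B$: the identity, $SZ$, and $(b_i(e_ae_{a'}^\top+e_{a'}e_a^\top))_i$ for $b\in\mathcal B$ and $a,a'\le r$. Let $\mathcal D$ be the set of corresponding solutions $D$.

**Step 2: choose $c$.** We have $\bar Q_i-T_i=m_im_i^\top+\Sigma_i$, where
$$\Sigma_i=P_i1\{i\in\mathcal I\}+\delta Z_i^2/n .$$
Here $\max_i\operatorname{tr}\Sigma_i\le C_\delta n^{-1/10}$ and $\sum_i\operatorname{tr}\Sigma_i\le C$. Draw $c_i\sim N(m_i,\Sigma_i)$ independently. By Gaussian tail bounds, the Hanson–Wright inequality and a union bound, some realization satisfies $|c|\le C$ and
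$$D[c]=\sum_i\operatorname{tr}\{D_i(\bar Q_i-T_i)\}+o(1),\qquad \sum_js_{ij}(c_jc_j^\top+T_j)=\bar\Gamma_i+o(1),\qquad \sum_if_i(c_i-m_i)=o(1), \tag{12}$$
uniformly over $D\in\mathcal D$, $i\le N$ and $f\in\mathcal F$. Fix this $c$. It does not depend on $G$.

**Step 3: find a point of near equality.** Take $A$ as in (10), and put $\mathbf Q=(c,1)(c,1)^\top+(T\oplus0)$. Since $\mathbf K(c,1)=0$, (12) gives $\operatorname{tr}(\mathbf QA)=-2h+o(1)$.

By (9), the off-diagonal blocks of $\mathbf S(\mathbf Q)$ form a matrix of Frobenius norm at most $K|c|^2/n$, and hence of trace norm $O(n^{-1/2})$. Together with (12), this gives
$$\|\mathbf S(\mathbf Q)-(\bar\Gamma/n\oplus0)\|_1=o(1).$$
Also $F(T_i,\bar\Gamma_i/n)=\operatorname{tr}(Z_i\bar\Gamma_i)/n$. So by (4) and (5), every $M\succ0$ satisfies
$$\operatorname{tr}(\mathbf QM^{-1})+\operatorname{tr}\{\mathbf Q\,\mathbf S(M)\}\ge2F(T\oplus0,\mathbf S(\mathbf Q))=2h+o(1).$$
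Because $\operatorname{tr}\mathbf Q\ge1$, the infimum in Lemma 1 is at least $-o(1)$. With the probability given there, we obtain $(x,t)$ with
$$|x|^2+t^2=1,\qquad H(x)\ge\Psi_{tc,Z}(x)-o(1). \tag{13}$$

**Step 4: identify the point.** Let $\tau=\pm\tau_n$, where $\tau_n\to0$ so slowly that the errors in (13) and Lemma 2 are $O(\tau_n^2)$. We apply Lemma 2 to $O(n)$ deterministic perturbations of $(c,Z)$. By (13), none of them lowers $\Psi_{tc,Z}(x)$ by more than $O(\tau^2)$.

Replacing $c$ by $c+\tau Ze$ changes $\Psi_{tc,Z}(x)$ by $-2\tau t\langle e,x-tc\rangle+O(\tau^2)$. Using both signs of $\tau$,
$$t\langle e,x-tc\rangle=o(1)\qquad\text{for }e=Dc\ (D\in\mathcal D)\text{ and }e=fe_a^\top\ (f\in\mathcal F,\ a\le r). \tag{14}$$
Replacing $Z$ by $(Z^{-1}+\tau D)^{-1}=Z-\tau ZDZ+O(\tau^2)$ gives in the same way
$$D[x-tc]=(\mathcal TD)[x]+o(1)\qquad\text{for }D\in\mathcal D\cup\{Z^{-1}\}. \tag{15}$$
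Now expand $D[x]=D[x-tc]+2t\langle Dc,x-tc\rangle+t^2D[c]$. By (11), (12), (14) and (15), every test matrix satisfies
$$B[x]=t^2\sum_i\operatorname{tr}(B_i\bar Q_i)+o(1). \tag{16}$$

Taking $B=I$ shows that $t^2\ge1/C$. By (12), (14) and (16), the point $\hat x=x/t$ is $C\delta$-close to $\zeta$, and $|\hat x|^2\le R+C\delta$. Using (15) with $D=Z^{-1}$ and (16) with $B=SZ$ in (13) gives $H(\hat x)\ge2h-o(1)$.

**Step 5: compare $2h$ with $\mathcal N$.** Since $F(\bar P_i,\Omega_i)=\operatorname{tr}(Z_i\Omega_i)/\sqrt n$, monotonicity gives
$$2h+\frac{2\delta}n\sum_i\operatorname{tr}Z_i\ge\frac2{\sqrt n}\sum_{i\notin\mathcal I}F(P_i,\Gamma_i).$$
We have $F(P_i,\Gamma_i)\le C(\operatorname{tr}P_i)^{1/2}$. So the indices in $\mathcal I$ contribute at most $C(|\mathcal I|/n)^{1/2}\le C\sqrt\delta$ to $\mathcal N(\zeta)$. From $\delta Z_i^2\preceq n\bar P_i$ we get $\sum_i\operatorname{tr}Z_i\le Cn/\sqrt\delta$. Hence $2h\ge\mathcal N(\zeta)-C\sqrt\delta$. Scaling $\hat x$ by $1-O(\delta)$ places it in the ball. ∎

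### 4.5. Restore the remaining terms

Fix $\kappa>0$. The symmetric matrices $w\circ X$ and $\ell\circ X$ have bounded Frobenius norm, so they have at most $C\kappa^{-2}$ eigenvalues exceeding $\kappa$ in absolute value. Add the corresponding unit eigenvectors to $\mathcal F$. Add $\lambda$ and the rows of $w$ and $\ell$ to $\mathcal B$.

If $x$ and $\zeta$ are $\delta$-close, then
$$\Big|\sum_{i,j}w_{ij}X_{ij}(\langle x_i,x_j\rangle-\langle m_i,m_j\rangle)\Big|\le2\kappa R+C\kappa^{-2}\delta,$$
$$\Big|\sum_{i,j}w_{ij}\{\langle x_i,x_j\rangle^2-\operatorname{tr}(Q_iQ_j)\}\Big|=\Big|\sum_i\Big\langle x_ix_i^\top+Q_i,\ \sum_jw_{ij}(x_jx_j^\top-Q_j)\Big\rangle\Big|\le2R\delta .$$
The same bounds hold with $\ell$ in place of $w$, and the penalties differ by at most $\sqrt r\,\delta$. Choose $\kappa$ small and then $\delta$ small. Lemma 3 gives part (a), and Lemma 4 gives part (b). The last assertion follows by applying (b) to a maximizer of $J$. ∎

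## 5. Proof of Theorem 2

By Remark 1 and Theorem 1, it suffices to analyze $J$ for large $R$. We write $\gamma=d/n$ in this section. Since $s=w$, the quartic term in (3) is
$$T=\sum_{i\le d}y_i=\sum_{i>d}y_i,\qquad y_i=\operatorname{tr}(Q_i\Gamma_i).$$

*Part (a).* Cauchy–Schwarz gives $F(P_i,\Gamma_i)\le\sqrt{ry_i}$, and then
$$J\le2\sqrt{rT}(1+\sqrt\gamma)-T\le r(1+\sqrt\gamma)^2 .$$
Let $T_1=(1+\sqrt\gamma)^2$. Sinkhorn's theorem [27] provides $p_i>0$ such that $p_i\sum_jw_{ij}p_j$ equals $T_1/d$ on rows and $T_1/n$ on columns. Normalize so that the $p_i$ have the same sum over rows as over columns. The bounds on $w$ then give $p_i=O(1/n)$. The state $m_i=0$, $P_i=p_iI$ attains the upper bound.

*Part (b).* Write $m_i=c_i\sqrt{Q_i}$. For a row $i$, balance and Cauchy–Schwarz give
$$\sum_jw_{ij}|X_{ij}|\sqrt{Q_iQ_j}\le\sqrt{Ey_i/d},$$
and the same holds for columns with $n$ in place of $d$. For any $\kappa>0$, the inequality $2|c_ic_j|\le\kappa c_i^2+c_j^2/\kappa$ yields
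$$J+T\le\sum_{i\le d}\sqrt{\frac{y_i}d}\Big\{\kappa\sqrt E\,c_i^2+2\sqrt{\gamma(1-c_i^2)}\Big\}+\sum_{j>d}\sqrt{\frac{y_j}n}\Big\{\frac{\sqrt E}\kappa c_j^2+2\sqrt{1-c_j^2}\Big\}.$$
Since $uc^2+2v\sqrt{1-c^2}\le u+v^2/u$ for $u>0$, the right side is at most
$$\sqrt{T/E}\,\{\kappa(E+1)+(E+\gamma)/\kappa\}.$$
Minimizing over $\kappa$ and maximizing over $T$ gives $J\le(E+1)(E+\gamma)/E$. If $E\le\sqrt\gamma$, the same argument applies with $E$ increased to $\sqrt\gamma$. Thus $J\le\psi(E)$.

For $E\le\sqrt\gamma$, the state in part (a) attains this bound. For $E>\sqrt\gamma$, write $X_{ij}=a_ia_j$ with row and column factors of equal norm. Balance gives $a_i^2=O(1/n)$. Take $Q_i=\sqrt{\psi(E)/E}\,a_i^2$, give $c_i$ the sign of $a_i$, and set
$$c_i^2=\frac{E^2-\gamma}{E(E+\gamma)}\ \text{ on rows},\qquad c_j^2=\frac{E^2-\gamma}{E(E+1)}\ \text{ on columns}.$$
Substitution gives $J=\psi(E)$.

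Finally, let $W=\frac12\sum_{i,j}w_{ij}X_{ij}m_im_j$. The upper bound applied to the signal $(1+\tau)X$ reads $J+2\tau W\le\psi((1+\tau)^2E)$. The function $\psi$ is continuously differentiable. Using both signs of $\tau$, we see that near-maximizers satisfy $W\to E\psi'(E)=(E-\gamma/E)_+$. By Theorem 1 with $\ell=w$, this is also the limit of $\langle\hat L,X\rangle_w$. Optimality under scaling gives $|\hat L|_w^2=\Lambda_n$, and the formula for the correlation follows. ∎

## 6. Proof of Theorem 3

We use standard facts about the monotone concave equation (7). If the matrix $(w_{gh}\alpha_h)$ has spectral radius at most one, then $q=0$. Otherwise $q$ is the unique positive solution. When $w$ is replaced by $tw$, the solution is continuous in $t$, smooth away from the critical value, and satisfies $1-q_g=O(1/t)$. Write $\bar q_g=1-q_g$ and $\omega_{gh}=w_{gh}\alpha_g\alpha_h$.

### 6.1. Find the global maximizers

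Condition on the factors, so that Corollary 1 applies with $\Theta_g=\alpha_gI$. Substitute
$$\mu_g=\sqrt{\alpha_g}\,\nu_g,\qquad Q_g=\alpha_g\rho_g,\qquad p_g=\sum_hw_{gh}\alpha_h\rho_h .$$
With the penalty (8), the functional (6) becomes
$$J_\infty=\sum_{g,h}\omega_{gh}\langle\nu_g,\nu_h\rangle+\sum_g\alpha_g\Big\{2F(\rho_g-\nu_g^\top\nu_g,\,p_g)-\tfrac12\operatorname{tr}(\rho_gp_g)-\operatorname{tr}\rho_g-\bar q_g\operatorname{tr}p_g\Big\}.$$
Choose $v>0$ with $\sum_hw_{gh}\alpha_hv_h\le v_g/\bar q_g$. We can take $v=q$ if $q>0$, and the Perron vector otherwise.

Let $A\#B$ denote the matrix geometric mean. It is symmetric, superadditive, homogeneous of degree $1/2$ in each argument, and commutes with inversion [5, Chapter 4]. It also satisfies $\operatorname{tr}\{A(A^{-1}\#B)\}=F(A,B)$.

Assume first that every $\rho_g\succ0$, and put
$$T_{gh}=\Big(\frac{v_h}{v_g}\rho_g^{-1}\Big)\#\rho_h,\qquad Z_g^{-1}=(\rho_g^{-1}/\bar q_g)\#p_g .$$
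Then $T_{hg}=T_{gh}^{-1}$, so
$$2\langle\nu_g,\nu_h\rangle\le\operatorname{tr}(\nu_gT_{gh}\nu_g^\top)+\operatorname{tr}(\nu_hT_{hg}\nu_h^\top). \tag{17}$$
Superadditivity gives $\sum_hw_{gh}\alpha_hT_{gh}\preceq Z_g^{-1}$. The first sum in $J_\infty$ is therefore at most $\sum_g\alpha_g\operatorname{tr}(\nu_g^\top\nu_gZ_g^{-1})$.

Bound the $F$ terms by (4) with $Z=Z_g$. Writing $F_g=F(\rho_g,p_g)$, we have $\operatorname{tr}(\rho_gZ_g^{-1})=F_g/\sqrt{\bar q_g}$ and $\operatorname{tr}(p_gZ_g)=\sqrt{\bar q_g}F_g$. Hence
$$J_\infty\le\sum_g\alpha_g\Big[\frac{q_g}{\sqrt{\bar q_g}}F_g-\frac12\operatorname{tr}(\rho_gp_g)-\Big\{\operatorname{tr}\rho_g+\bar q_g\operatorname{tr}p_g-2\sqrt{\bar q_g}F_g\Big\}\Big]. \tag{18}$$
By continuity, (18) also holds for singular $\rho_g$.

The term in braces is nonnegative and vanishes only if $\rho_g=\bar q_gp_g$. Let $\kappa_1,\dots,\kappa_k$ be the singular values of $\rho_g^{1/2}p_g^{1/2}$. The first two terms in the brackets equal
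$$\sum_l\Big(\frac{q_g\kappa_l}{\sqrt{\bar q_g}}-\frac{\kappa_l^2}2\Big)\le\frac{kq_g^2}{2\bar q_g}.$$
So $J_\infty\le\sum_gk\alpha_gq_g^2/(2\bar q_g)$, and equality forces $\rho_g=q_gI$. By (7), the point $\nu_g=\rho_g=q_gI$ attains this bound.

If $q=0$, the only maximizer is zero. If $q>0$, every maximizer has $Z_g=\bar q_gI$ and $T_{gh}=(q_h/q_g)I$. Equality in (4) then forces $\nu_g^\top\nu_g=q_g^2I$. Equality in (17) forces $\nu_g/q_g=\nu_h/q_h$ whenever $w_{gh}>0$. By connectedness, $\nu_g=q_gO$ for a single orthogonal matrix $O$.

Corollary 1 now gives the stated block errors. It also gives orthogonal matrices $O_n$ such that
$$\sum_{i\in g}|a_i-O_n\hat x_i|^2\to k\alpha_g\bar q_g\qquad\text{for every }g. \tag{19}$$
Since $\hat x$ is bounded, these limits also hold in expectation.

### 6.2. Show that no estimator does better

Consider the model with variances $\sigma^2/t$, and let $q=q(t)$. Define
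$$e_n(t)=\mathbb E\,|X-\mathbb E(X\mid Y)|_w^2,\qquad e(t)=\frac k2\sum_{g,h}\omega_{gh}(1-q_gq_h),$$
where $w$ and $\omega$ keep their values at $t=1$. Section 6.1 shows that $\limsup_n e_n(t)\le e(t)$ for every $t$. We also have
$$\int_0^te=k\sum_g\alpha_g\log\Big(1+t\sum_hw_{gh}\alpha_hq_h\Big)+\frac{kt}2\sum_{g,h}\omega_{gh}\bar q_g\bar q_h. \tag{20}$$
Indeed, the right side is stationary in $q$ by (7), and its partial derivative in $t$ is $e(t)$. Its first term equals $k\sum_g\alpha_g\log(1/\bar q_g)$, and its second term is $O(1/t)$.

By the I-MMSE identity [15], the mutual information satisfies $I(a;Y)=\frac n2\int_0^te_n$. Round $O_n$ in (19) to a point $O'$ of a fixed $\delta$-net of the orthogonal group. Revealing $O'$ increases the mutual information by at most a constant depending on $\delta$. Given $(Y,O')$, the estimate $O'\hat x_i$ has expected squared error $k\alpha_g\bar q_g+O(\delta)+o(1)$ on group $g$. The Gaussian maximum entropy bound, followed by $\delta\to0$, gives
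$$\liminf_n\int_0^te_n\ge k\sum_g\alpha_g\log(1/\bar q_g).$$

Comparing with (20), we get $\limsup_n\int_0^t(e-e_n)\le O(1/t)$. Bounded convergence gives $\int_0^t(e_n-e)_+\to0$. Letting $t\to\infty$ shows that $e_n\to e$ in $L^1$ on every bounded interval. Since $e_n$ is nonincreasing and $e$ is continuous, $e_n(1)\to e(1)$.

Thus $\hat U\hat V^\top$ has the same limiting risk as the posterior mean. The difference between the two risks is $\mathbb E|\hat U\hat V^\top-\mathbb E(X\mid Y)|_w^2$. ∎

## 7. Proof of Theorem 4

View $x$ as a vector in $\mathbb R^{Nr}$, and let $x^*$ maximize $\Phi$. Consider the following $O(n)$ quadratic forms $x^\top A_bx$: the data term, the penalty, $|x|^2$, and the entries of $\sum_jw_{ij}x_jx_j^\top$ for each $i$. They satisfy $\|A_b\|\le K$. As in Section 4.5, their values to within $\delta$ determine $\Phi$ to within $C\delta$.

By Maurey's argument, we can list $n^{O(\log n)}$ arrays $(y_b)$, one of which satisfies $|x^{*\top}A_bx^*-y_b|\le\delta$ for all $b$. For groupwise weights a list of bounded size suffices. It remains to find, in polynomial time for this array, a point with $|x^\top A_bx-y_b|\le6\delta$ for all $b$. The algorithm does this for every array, scales the candidates into the ball, and returns the best.

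We maintain a subspace $\mathcal V$, initially $\{0\}$, with orthogonal projection $\Pi$. At each round, branch over the points $m$ of a net of the ball in $\mathcal V$, with mesh a small constant multiple of $\delta$. We follow the branch in which $m$ approximates $\Pi x^*$. Let $L=\lceil C_\delta\log n\rceil$ and
$$\mathcal K=\{\Sigma:\ 0\preceq\Sigma\preceq(R/L)(I-\Pi),\ \operatorname{tr}\Sigma\le R\}.$$
Solving a semidefinite program and its dual to constant accuracy gives one of two outcomes.

*First outcome: some $\Sigma\in\mathcal K$ has $|m^\top A_bm+\operatorname{tr}(A_b\Sigma)-y_b|\le5\delta$ for all $b$.* Draw $x\sim N(m,\Sigma)$. Since $\|\Sigma\|\le R/L$, Gaussian tail bounds and the Hanson–Wright inequality show that $x$ has the required accuracy with probability at least $1-n^{-2}$, if $C_\delta$ is large.

*Second outcome: some convex combination $(A,y)$ of the pairs $\pm(A_b,y_b)$ has $y-m^\top Am-\operatorname{tr}(A\Sigma)\ge4\delta$ for all $\Sigma\in\mathcal K$.* With $z=x^*-\Pi x^*$, this implies
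$$2z^\top Am+z^\top Az-\max_{\Sigma\in\mathcal K}\operatorname{tr}(A\Sigma)\ge2\delta. \tag{21}$$
Enlarge $\mathcal V$ by $Am$ and by the top $L$ eigenvectors of the compression of $A$ to $\mathcal V^\perp$. Let $\kappa$ be the positive part of the next eigenvalue, and let $z'$ be the projection of $z$ onto the enlarged space. Then
$$z^\top Am\le K\sqrt R\,|z'|,\qquad z^\top Az\le K|z'|^2+R\kappa,\qquad \max_{\Sigma\in\mathcal K}\operatorname{tr}(A\Sigma)\ge R\kappa .$$
By (21), $|z'|\ge\delta/C$, so $|\Pi x^*|^2$ increases by at least $\delta^2/C^2$.

The second outcome can therefore occur only $O(\delta^{-2})$ times on this branch, and we stop all branches at that depth. Throughout, $\dim\mathcal V=O(\log n)$, so each net has polynomial size. The whole search takes polynomial time. ∎

## 8. Discussion and extensions

This paper extends exact high-dimensional performance analysis from PCA to weighted low-rank approximation with arbitrary bounded weights. The noise enters the deterministic problem (3) through one explicit term, which depends only on the variances. The resulting formulas show that maximum likelihood has the same null limit for every variance profile, and that its recovery can start discontinuously. For groupwise variances and Gaussian factors, they also give an answer to the question raised in [17]: inverse variance weights with the penalty (8) are optimal among all estimators.

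Several questions remain. The problem (3) is nonconvex and can have several maximizers, in which case Theorem 1 describes the set of possible performances rather than a single value. Theorem 3 assumes groupwise variances and components of equal strength, and we have not proved it without those assumptions. The algorithm of Theorem 4 is not meant for practical use, and it would be valuable to know when alternating least squares reaches the same solutions. Finally, finding the fluctuations of $\Lambda_n$ would turn Theorem 2(a) into a test of prescribed level.

## References

[1] A. S. Bandeira, M. T. Boedihardjo, R. van Handel, Matrix concentration inequalities and free probability, *Invent. Math.* 234 (2023).

[2] A. S. Bandeira, G. Cipolloni, D. Schröder, R. van Handel, Matrix concentration inequalities and free probability II. Two-sided bounds and applications, arXiv:2406.11453.

[3] J. K. Behne, G. Reeves, Fundamental limits for rank-one matrix estimation with groupwise heteroskedasticity, arXiv:2106.11950.

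[4] A. Bhaskara, A. K. Ruwanpathirana, M. Wijewardena, Additive error guarantees for weighted low rank approximation, *ICML* (2021).

[5] R. Bhatia, *Positive Definite Matrices*, Princeton University Press, 2007.

[6] R. Bhatia, T. Jain, Y. Lim, On the Bures–Wasserstein distance between positive definite matrices, *Expo. Math.* 37 (2019).

[7] T. Brailovskaya, R. van Handel, Universality and sharp matrix concentration inequalities, *Geom. Funct. Anal.* 34 (2024).

[8] H.-B. Chen, J.-C. Mourrat, Free energy of non-convex multi-species spherical spin glasses, arXiv:2609.32710.

[9] Y. Chen, Y. Chi, J. Fan, C. Ma, Y. Yan, Noisy matrix completion: understanding statistical guarantees for convex relaxation via nonconvex optimization, arXiv:1902.07698.

[10] Y. Deshpande, A. Montanari, Information-theoretically optimal sparse PCA, *IEEE ISIT* (2014).

[11] K. R. Gabriel, S. Zamir, Lower rank approximation of matrices by least squares with any choice of weights, *Technometrics* 21 (1979).

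[12] N. Gillis, F. Glineur, Low-rank matrix approximation with weights or missing data is NP-hard, *SIAM J. Matrix Anal. Appl.* 32 (2011).

[13] C. Grant, A. Jagannath, J. Ko, Pseudo-maximum likelihood theory for high-dimensional rank one inference, arXiv:2503.01708.

[14] A. Guionnet, J. Ko, F. Krzakala, L. Zdeborová, Low-rank matrix estimation with inhomogeneous noise, arXiv:2208.05918.

[15] D. Guo, S. Shamai, S. Verdú, Mutual information and minimum mean-square error in Gaussian channels, *IEEE Trans. Inform. Theory* 51 (2005).

[16] D. Hong, L. Balzano, J. A. Fessler, Asymptotic performance of PCA for high-dimensional heteroscedastic data, *J. Multivariate Anal.* 167 (2018).

[17] D. Hong, F. Yang, J. A. Fessler, L. Balzano, Optimally weighted PCA for high-dimensional heteroscedastic data, *SIAM J. Math. Data Sci.* 5 (2023).

[18] B. Huang, M. Sellke, Algorithmic threshold for multi-species spherical spin glasses, arXiv:2303.12172.

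[19] B. Landa, F. Strino, F. Parisi, R. Li, Y. Kluger, Blind noise equalization for large data matrices under general variance profiles, arXiv:2611.08784.

[20] B. Landa, T. T. C. K. Zhang, Y. Kluger, Biwhitening reveals the rank of a count matrix, *SIAM J. Math. Data Sci.* 4 (2022).

[21] W. Leeb, Matrix denoising for weighted loss functions and heterogeneous signals, *SIAM J. Math. Data Sci.* 3 (2021).

[22] F. Lehner, Computing norms of free operators with matrix coefficients, *Amer. J. Math.* 121 (1999).

[23] Y. Li, Y. Liang, A. Risteski, Recovery guarantee of weighted low-rank approximation via alternating minimization, arXiv:1602.02262.

[24] P. Mergny, J. Ko, F. Krzakala, Spectral phase transition and optimal PCA in block-structured spiked models, arXiv:2403.03695.

[25] A. Pak, J. Ko, F. Krzakala, Optimal algorithms for the inhomogeneous spiked Wigner model, arXiv:2302.06665.

[26] G. Pisier, Remarques sur un résultat non publié de B. Maurey, *Séminaire d'Analyse Fonctionnelle*, École Polytechnique (1980–81).

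[27] R. Sinkhorn, Diagonal equivalence to matrices with prescribed row and column sums, *Amer. Math. Monthly* 74 (1967).

[28] N. Srebro, T. Jaakkola, Weighted low-rank approximations, *ICML* (2003).

[29] O. Tamuz, T. Mazeh, S. Zucker, Correcting systematic effects in a large set of photometric light curves, *Mon. Not. R. Astron. Soc.* 356 (2005).

[30] D. J. Thouless, P. W. Anderson, R. G. Palmer, Solution of "Solvable model of a spin glass", *Philos. Mag.* 35 (1977).

[31] P. D. Wentzell, D. T. Andrews, D. C. Hamilton, K. Faber, B. R. Kowalski, Maximum likelihood principal component analysis, *J. Chemometrics* 11 (1997).

[32] Y. Zhang, M. Mondelli, Matrix denoising with doubly heteroscedastic noise: fundamental limits and optimal spectral methods, arXiv:2405.13912.
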